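\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pf}{\operatorname{Pf}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{propE}{Proposition E}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Symplectic Resolutions and Semismallness\\ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

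Symplectic resolutions are the local models for birational contractions of
hyperk\"ahler manifolds, and they are central objects of geometric
representation theory. Over $\mathbb C$, their study begins with the fact that
they are semismall. Several of the deepest results about them, however, are
proved in characteristic $p$. It is therefore natural to ask whether
semismallness follows from the existence of a symplectic form over every field.
We show that it does not.

Let $k$ be an algebraically closed field of characteristic $p>0$. A smooth
variety $X$ over $k$ is \emph{symplectic} if it carries a closed nondegenerate
two-form $\omega$. A \emph{symplectic resolution} is a projective birational
morphism $\pi:X\to Y$ from such a variety to a normal variety. It is
\emph{semismall} if $\dim X\times_YX=\dim X$. For a semismall map, the image of
an exceptional divisor has codimension two.

\begin{thmA}
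Let $p=2$ or $3$. There is a symplectic resolution $\pi:X\to Y$ of an affine
fourfold whose exceptional locus is a smooth divisor $E$, with $-E$ relatively
ample, such that $\pi(E)$ is a curve. In particular, $\pi$ is not semismall.
\end{thmA}

For $p=3$, the variety $Y$ is the hypersurface
$$x_1x_2x_3+y^3+(s-y)x_1^3+(s+y)x_2^3+sx_3^3=0$$
in $\bA^5$, and $X$ is its blow-up along the $s$-axis.

The hypotheses that usually restore the behavior of characteristic zero do not
help here.

\begin{thmB}
In Theorem A one can take $Y$ strongly $F$-regular, $X$ Frobenius split, and
$R^i\pi_*\cO_X=0$ for $i>0$. The pair $(X,\omega)$ then constructed has no
smooth quasi-projective lifting to characteristic zero.
\end{thmB}

The resolutions of representation theory are \emph{conical}: $\mathbb G_m$ acts
on $X$ and $Y$, contracts $Y$ to a point, and scales $\omega$ with positive
weight. This does not help either.

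\begin{thmC}
Let $p=3$. The hypersurface
$$y^3+sx_1^3-yx_1^2x_2-x_1x_3^2-x_2^2x_3=0$$
in $\bA^5$ has a conical symplectic resolution which contracts a divisor to a
curve.
\end{thmC}

We can also say exactly in which characteristics contractions of this kind
occur.

\begin{thmD}
Let $n\ge2$. The following are equivalent.
\begin{enumerate}
\item There are a symplectic resolution $\pi:X\to Y$ of dimension $2n$ and a
prime divisor $E\subset X$ such that $-E$ is relatively ample and $\pi(E)$ has
codimension three.
\item $p=2$ or $3$.
\end{enumerate}
\end{thmD}

No assumption is made in (1) on the singularities of $E$ or of $Y$, beyond the
normality of $Y$.

Over $\mathbb C$, the general fiber of a component of the exceptional locus has
dimension equal to the codimension of that component. The theorems above
concern fibers that are too large. Fibers that are too small are easier to find.

\begin{propE}
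For every $p$ there is a symplectic resolution of a fourfold whose exceptional
locus is $\bP^1\times\bA^1$, contracted to $\bA^1$.
\end{propE}

Two questions are left open. We do not know whether every symplectic resolution
is semismall when $p\ge5$, and we do not know a counterexample with $X$
projective.

In characteristic zero, the structure of exceptional loci was determined by
Wierzba \cite{Wi}, Namikawa \cite{Na} and Hu--Yau \cite{HY}. Semismallness in
general is due to Kaledin \cite{Ka1,Ka2}, and small contractions of fourfolds
were classified in \cite{WW}. Bezrukavnikov and Kaledin remark in
\cite[\S4]{BK}, where $Y$ is a linear quotient, that the proof of \cite{Ka1}
carries over to all characteristics. Theorem A shows that this cannot be so for
general $Y$; we make no claim about quotients. Apart from that remark, we know
of no earlier treatment of the question. The nearest pathology known to us is a
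conical resolution in characteristic two with a nonzero invariant one-form,
found by Kubrak and Travkin \cite{KT}.

We use several ideas from elsewhere. Inseparable covers as a source of
differential forms on Fano varieties go back to Koll\'ar \cite{Ko1}, and Poisson
blow-ups to Polishchuk \cite{Po}. Symplectic hypersurfaces are described through
Pfaffians of an ambient bracket in \cite{LNSS}. The proof of Theorem D compares
the fibers of a contraction with the null foliation of $\omega$, as in
\cite{Wi,Na,HY}. It then studies a derivation of negative degree on a section
ring, as in Wahl's paper \cite{Wa}.

\section{Blowing up Poisson brackets}

A Poisson bracket on a $k$-algebra is an alternating $k$-linear biderivation
which satisfies the Jacobi identity. It suffices to check that identity on
generators. An element is \emph{central} if its bracket with every element is
zero. Every $p$-th power is central. The expression
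$$\Pf(a,b,c,d)=\{a,b\}\{c,d\}-\{a,c\}\{b,d\}+\{a,d\}\{b,c\}$$
is alternating and is a derivation in each argument. On a smooth fourfold, the
bracket is nondegenerate at any point where one such expression is nonzero.

\begin{lem}\label{closed}
A smooth variety with an everywhere nondegenerate Poisson bracket is symplectic.
\end{lem}
\begin{proof}
The Hamiltonian vector fields $\xi_a=\{a,\cdot\}$ span the tangent bundle, and
$\omega(\xi_a,\xi_b)=\{a,b\}$ defines a nondegenerate two-form. The Jacobi
identity gives $[\xi_a,\xi_b]=\xi_{\{a,b\}}$. Hence
$$d\omega(\xi_a,\xi_b,\xi_c)
=\sum_{\rm cyclic}\{a,\{b,c\}\}-\sum_{\rm cyclic}\{\{a,b\},c\},$$
and each of the two sums is zero.
\end{proof}

\begin{lem}\label{blowup}
{\rm (cf.\ \cite{Po})} Let $R$ be a Poisson domain generated by nonzero elements
$x_1,\dots,x_N,y,s$, and put $I=(x_1,\dots,x_N)$. Assume that
$$\{x_i,x_j\}\in I^2,\quad \{y,x_i\}=x_i,\quad \{s,x_i\}\in I,\quad
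\{y,s\}=0,\quad y^p\in I^p.$$
Let $X$ be the blow-up of $\Spec R$ along the ideal $(I,y)$.
\begin{enumerate}
\item $X$ is covered by the spectra of the rings $R_i$, $1\le i\le N$, generated by
$$t=x_i,\qquad m_j=x_j/t,\qquad z=y/t,\qquad s.$$
\item The bracket extends regularly to $X$.
\item If $a,b\in\{s,m_1,\dots,m_N\}$, then $\Pf(z,t,a,b)=\{a,b\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $y^p\in I^p$, the $x_i$ have no common zero as sections of $\cO_X(1)$.
This is (1).

For (2), note that $IR_i=tR_i$ and $\{y,m_j\}=0$. We have
\begin{gather*}
\{t,m_j\}=\{t,x_j\}/t\in tR_i,\qquad \{s,t\}\in tR_i,\qquad \{z,t\}=1,\\
\{m_j,m_l\}=\big(\{x_j,x_l\}-m_j\{t,x_l\}-m_l\{x_j,t\}\big)/t^2,\\
\{s,m_j\}=\big(\{s,x_j\}-m_j\{s,t\}\big)/t,\\
\{z,m_j\}=-z\{t,m_j\}/t,\qquad \{s,z\}=-z\{s,t\}/t.
\end{gather*}
All of these lie in $R_i$.

In (3), both $a$ and $b$ commute with $y=tz$. Therefore
$$t\Pf(z,t,a,b)=\Pf(y,t,a,b)=\{y,t\}\{a,b\}=t\{a,b\}.\qedhere$$
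\end{proof}

\section{Three symplectic fourfolds}\label{examples}

We treat $p=2$ and $p=3$ together. Let $e_1,e_2,e_3$ be the standard basis of
$M=\mathbb Z^3$. If $p=3$, put $N=3$. If $p=2$, put $N=4$ and $e_4=e_1-e_2+e_3$.
Indices are read modulo $N$, so that they also make sense in $\mathbb F_p$. In
both cases
\begin{equation}\label{det}
\det(e_{i-1},e_i,e_{i+1})=1\quad\text{for all }i,
\end{equation}
and the vector
$$\varphi=e_{i-1}+(p-2)e_i+e_{i+1}$$
does not depend on $i$. In the group algebra $k[M]$ put $x_i=x^{e_i}$ and
$f=x^\varphi$, and let $A$ be the subalgebra generated by the $x_i$. Explicitly,
\begin{align*}
A&=k[x_1,x_2,x_3], & f&=x_1x_2x_3 &&(p=3),\\
A&=k[x_1,\dots,x_4]/(x_1x_3-x_2x_4), & f&=x_1x_3 &&(p=2).
\end{align*}

Define an alternating biderivation of $k[M]$ by
\begin{equation}\label{bracket}
\{x^m,x^n\}=\langle m,n\rangle\,x^{m+n-\varphi},\qquad
\langle m,n\rangle=\sum_{j=1}^N\det(m,n,e_j)\,x_j^p.
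\end{equation}
Let $\varepsilon,\lambda:M\to\mathbb F_p$ be the linear forms with
$\varepsilon(e_i)=1$ and $\lambda(e_i)=i$ for all $i$. Both vanish on $\varphi$.
Adjoin two variables $y,s$ and set
\begin{equation}\label{ys}
\{y,x^m\}=\varepsilon(m)x^m,\qquad \{s,x^m\}=\lambda(m)x^m,\qquad \{y,s\}=0.
\end{equation}

\begin{lem}\label{central}
Formulas \eqref{bracket} and \eqref{ys} define a Poisson bracket on $A[y,s]$ for
which the $\{x_i,x_j\}$ are quadratic forms in the $x$'s. The element
$$\Phi=f+y^p+\sum_{j=1}^N(s-jy)\,x_j^p$$
is central.
\end{lem}
\begin{proof}
For $p=3$, formula \eqref{bracket} gives $\{x_i,x_{i+1}\}=x_{i+2}^2$. For $p=2$
it gives
$$\{x_i,x_{i+1}\}=x_{i+1}x_{i+2}+x_ix_{i+3},\qquad
\{x_i,x_{i+2}\}=x_{i+1}^2+x_{i+3}^2.$$
So $A[y,s]$ is closed under the bracket.

Since $\langle m,n\rangle$ is a $p$-th power,
$$\{x^l,\{x^m,x^n\}\}
=\langle m,n\rangle\langle l,m+n-\varphi\rangle\,x^{l+m+n-2\varphi}.$$
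Sum cyclically over $l,m,n$. The terms without $\varphi$ in the coefficient
cancel in pairs. The others add up to the Pfaffian of $\langle\cdot,\cdot\rangle$
on $l,m,n,\varphi$, up to sign. This is zero because $M$ has rank three. The
derivations $\{y,\cdot\}$ and $\{s,\cdot\}$ of $k[M]$ commute with each other,
and they are derivations of \eqref{bracket} because
$\varepsilon(\varphi)=\lambda(\varphi)=0$. This proves the Jacobi identity.

Clearly $\{y,\Phi\}=\{s,\Phi\}=0$. Next, in $\mathbb F_p$ we have
$$\det(m,\varphi,e_j)=\lambda(m)-j\varepsilon(m),$$
since by \eqref{det} both sides take the values $-1,0,1$ on the basis
$e_{j-1},e_j,e_{j+1}$. Hence
$$\{x^m,f\}=\sum_j\big(\lambda(m)-j\varepsilon(m)\big)x^mx_j^p
=\sum_j\{s-jy,x^m\}\,x_j^p,$$
which says that $\{x^m,\Phi\}=0$.
\end{proof}

The next statement contains Theorem A.

\begin{thm}\label{main}
Let $Y=\Spec A[y,s]/(\Phi)$. Let $S\cong\bA^1$ be the line in $Y$ defined by
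$x_1=\dots=x_N=y=0$, and let $\pi:X\to Y$ be the blow-up of $S$. Then $\pi$ is a
symplectic resolution. Its exceptional divisor $E$ is smooth and irreducible.
Every closed fiber of $E\to S$ is a del Pezzo surface of degree $N$ with $N$
singular points of type $A_{p-1}$.
\end{thm}
\begin{proof}
Fix $i$, and put
$$t=x_i,\qquad u=x_{i+1}/t,\qquad v=x_{i-1}/t,\qquad z=y/t.$$
The quotients $m_j=x_j/t$ are $1,u,v$, together with $uv$ when $p=2$. Moreover
$f=t^puv$. With $g=\sum m_j$ and $h=\sum jm_j$ we obtain
\begin{equation}\label{chart}
\Phi/t^p=uv+z^p+sg^p-tzh^p.
\end{equation}
This polynomial in $t,u,v,z,s$ is linear in $s$ with coprime coefficients, so it
is irreducible. Its derivatives with respect to $u,v,s$ are $v,u,g^p$. They have
no common zero, because $g=1$ when $u=v=0$. Thus \eqref{chart} defines a smooth
irreducible hypersurface $X_i\subset\bA^5$. For the same reasons, the divisor
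$t=0$ in $X_i$ is smooth and irreducible.

The open set $x_i\ne0$ in $Y$ is the open set $t\ne0$ in $X_i$. These open sets
meet one another and cover $Y\setminus S$, which is therefore smooth and
irreducible. Now $Y$ is a complete intersection of dimension four, and $S$ has
codimension three. So $Y$ is integral and normal.

By Lemma \ref{central}, the coordinate ring of $Y$ satisfies the hypotheses of
Lemma \ref{blowup}. The charts of that lemma are the $X_i$. Hence $X$ is smooth
and the bracket is regular on it. By \eqref{det}, we have
$\det(e_{i+1}-e_i,\,e_{i-1}-e_i,\,e_j)=1$ for all $j$. Formulas \eqref{bracket}
and \eqref{ys} now give
$$\{u,v\}=g^p,\qquad \{s,u\}=u,\qquad \{s,v\}=-v.$$
We have just seen that these functions have no common zero. By Lemma
\ref{blowup}(3) the bracket is nondegenerate everywhere, and by Lemma
\ref{closed} the fourfold $X$ is symplectic.

The divisors $t=0$ glue to
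$$E=\Big\{f+y^p+s\sum_jx_j^p=0\Big\}\subset\operatorname{Proj}A[y]\times\bA^1,$$
where the $x_j$ and $y$ have degree one, and $\cO_E(-E)=\cO_E(1)$. Over the
point $s=c$, put
\begin{equation}\label{shift}
y'=y+c^{1/p}\sum_jx_j.
\end{equation}
The fiber is then given by $f+y'^p=0$. It is a cubic in $\bP^3$ if $p=3$, and an
intersection of two quadrics in $\bP^4$ if $p=2$. In the $i$-th chart its
equation is $uv+(y'/t)^p=0$, with a single singular point, which lies in no
other chart.
\end{proof}

\begin{cor}\label{products}
For $p=2,3$ there are symplectic resolutions that are not semismall in every
even dimension at least four. The difference $\dim X\times_YX-\dim X$ can be
arbitrarily large.
\end{cor}
\begin{proof}
In Theorem \ref{main} we have $\dim E\times_SE=5$. Take products of copies of
$\pi$ and of the identity map of $\bA^2$.
\end{proof}

We turn to Theorem C.

\begin{thm}\label{conical}
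Let $p=3$, and let $Y\subset\bA^5$ be defined by
$$\Psi=y^3+sx_1^3-yx_1^2x_2-x_1x_3^2-x_2^2x_3.$$
The blow-up $\pi:X\to Y$ of the $s$-axis $S$ is a symplectic resolution. Its
exceptional divisor is smooth, and is fibered over $S$ in cubic surfaces with one
singular point, of type $E_6$. The resolution is conical: the variables
$x_1,x_2,x_3,y,s$ have weights $5,8,11,9,12$, and $\omega$ has weight $9$.
\end{thm}
\begin{proof}
On the polynomial ring put
\begin{gather*}
\{x_1,x_2\}=\{x_1,x_3\}=0,\quad \{x_2,x_3\}=x_1^2,\quad
\{y,x_i\}=x_i,\quad\{y,s\}=0,\\
\{s,x_1\}=x_2,\qquad \{s,x_2\}=x_3,\qquad \{s,x_3\}=yx_1.
\end{gather*}
These brackets preserve the total degree in the $x$'s, so the Jacobi identity
holds for triples that contain $y$. For $(x_1,x_2,x_3)$ and $(s,x_1,x_2)$ each
term of the identity is zero. For $(s,x_1,x_3)$ and $(s,x_2,x_3)$ the sums are
$x_1^2-x_1^2$ and $2x_1x_2+x_1x_2$. So the bracket is Poisson.

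The partial derivatives of $\Psi$ are
\begin{gather*}
\Psi_1=yx_1x_2-x_3^2,\quad \Psi_2=x_2x_3-yx_1^2,\quad \Psi_3=x_1x_3-x_2^2,\\
\Psi_y=-x_1^2x_2,\qquad \Psi_s=x_1^3.
\end{gather*}
Substituting, we find
\begin{align*}
\{x_1,\Psi\}&=-x_1\Psi_y-x_2\Psi_s=0,\\
\{x_2,\Psi\}&=x_1^2\Psi_3-x_2\Psi_y-x_3\Psi_s=0,\\
\{x_3,\Psi\}&=-x_1^2\Psi_2-x_3\Psi_y-yx_1\Psi_s=0,\\
\{y,\Psi\}&=x_1\Psi_1+x_2\Psi_2+x_3\Psi_3=0,\\
\{s,\Psi\}&=x_2\Psi_1+x_3\Psi_2+yx_1\Psi_3=0.
\end{align*}
The polynomial $\Psi$ is irreducible, being linear in $s$ with coprime
coefficients. Hence Lemma \ref{blowup} applies. The $i$-th chart of $X$ is the
hypersurface
$$P=z^3+sm_1^3-tzm_1^2m_2-m_1m_3^2-m_2^2m_3=0,\qquad m_i=1.$$
Every point of $X$ belongs to one of the three loci in the following table.
$$\begin{array}{c|c|c|c}
\text{chart}&\text{locus}&\text{derivative on the locus}&\text{bracket on the locus}\\ \hline
i=1&\text{whole chart}&\partial P/\partial s=1&\{m_2,m_3\}=1\\
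i=2&m_1=0&\partial P/\partial m_3=-1&\{s,m_1\}=1\\
i=3&m_1=m_2=0&\partial P/\partial m_1=-1&\{s,m_2\}=1
\end{array}$$
The third column shows that $X$ and the divisor $t=0$ are smooth. In particular,
the hypersurface $Y$ is smooth outside $S$, hence normal. The last column and
Lemmas \ref{blowup}(3) and \ref{closed} show that $X$ is symplectic.

With $y'=y+c^{1/3}x_1$, the fiber over $s=c$ is the cubic
$y'^3=x_1x_3^2+x_2^2x_3$. It is singular only at $x_2=x_3=y'=0$, where it has an
$E_6$ point. Finally, for the stated weights $\Psi$ is homogeneous of degree
$27$, the bracket has degree $-9$, and the ideal of $S$ is homogeneous.
\end{proof}

\begin{rem}
In all three examples $E$ is smooth, while every closed fiber of $E\to S$ is
singular. This is how they escape the argument of characteristic zero. If the
general fiber were a smooth rational surface, then $E$ would have no two-forms,
and would be a three-dimensional isotropic subvariety of $X$.
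\end{rem}

\section{Singularities and liftings}

In this section we prove Theorem B. Let $\pi:X\to Y$ be one of the three
resolutions of \S\ref{examples}, and $F$ a closed fiber of $E\to S$. Then $F$ is
a complete intersection surface with $\cO(K_F)=\cO_F(-1)=\cO_X(E)|_F$.

\begin{prop}
$R^i\pi_*\cO_X=0$ for all $i>0$.
\end{prop}
\begin{proof}
For $i>0$ and $m\ge0$ we have $H^i(F,\cO_F(m))=0$ on every fiber. Since $E\to S$
is flat, it follows that $H^i(E,\cO_E(-mE))=0$. By the theorem on formal
functions, the completion of $R^i\pi_*\cO_X$ along $S$ is zero. This sheaf is
supported on $S$, so it is zero.
\end{proof}

We use the criterion of Fedder and Glassbrenner \cite{Fe,Gl} in the following
form. Let $(Q,\mathfrak m)$ be an $F$-finite regular local ring, and
$R=Q/(g_1,\dots,g_r)$ a complete intersection domain. Let $a\in Q$ be such that
$R[1/a]$ is regular and $a(g_1\cdots g_r)^{p-1}\notin\mathfrak m^{[p]}$. Then $R$
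is strongly $F$-regular.

\begin{prop}
In Theorem \ref{main}, $Y$ is strongly $F$-regular and $X$ is Frobenius split.
\end{prop}
\begin{proof}
Since $Y\setminus S$ is smooth, it suffices to treat the point $s=c$ of $S$. Use
the coordinates $x_1,\dots,x_N,y',s-c$, with $y'$ as in \eqref{shift}, and take
$a=y'$. This function vanishes on $S$, so $Y$ is regular where $a\neq0$. The
term of lowest degree in $\Phi$ is $f+y'^p$. Hence, for $p=3$, the polynomial
$y'\Phi^2$ contains the monomial $y'x_1^2x_2^2x_3^2$. For $p=2$, the polynomial
$y'(x_1x_3-x_2x_4)\Phi$ contains the monomial $y'x_1x_2x_3x_4$. Neither monomial
lies in $\mathfrak m^{[p]}$, and the criterion applies.

In particular the affine variety $Y$ is Frobenius split. On the smooth variety
$Y\setminus S=X\setminus E$, a splitting is a section of $\cO((1-p)K_X)$. As
$K_X$ is trivial, we may regard this section as a function. It extends to $Y$ by
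normality, and so to $X$. The extension is a splitting because it is one on a
dense open set.
\end{proof}

\begin{prop}
Let $W$ be a complete discrete valuation ring of characteristic zero with residue
field $k$. There is no smooth quasi-projective $W$-scheme $\cX$ with special
fiber $X$ on which $\omega$ extends to a relative two-form.
\end{prop}
\begin{proof}
Suppose that $\cX$ and an extension $\widetilde\omega$ exist. The surface $F$ is
a local complete intersection in $X$, and there is an exact sequence
$$0\to\cO_F\to N_{F/X}\to\cO_F(-1)\to0.$$
Thus $h^0(N_{F/X})=1$ and $h^1(N_{F/X})=0$. So the Hilbert scheme of $\cX/W$ is
smooth over $W$ of relative dimension one at $[F]$; see \cite[I.2]{Ko2}.

Let $H$ be a connected smooth neighborhood of $[F]$, and $\cU\to H$ the universal
family. After shrinking $H$, all geometric fibers of $\cU\to H$ are del Pezzo
surfaces with at most rational double points, and those over the special fiber
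of $H$ are fibers of $E\to S$. Then $\cU$ is irreducible. At the points of its
special fiber, $\cU\to\cX$ is quasi-finite and $\widetilde\omega$ is
nondegenerate at the image point. Both properties therefore hold at the generic
point of $\cU$.

Let $V$ be a resolution of a component of the geometric generic fiber of $\cU$
over $W$. It is a threefold in characteristic zero, fibered over a curve with
smooth rational surfaces as general fibers. These have no one-forms and no
two-forms, so $H^0(V,\Omega^2)=0$. At a general point, the tangent space of $V$
thus injects as an isotropic subspace into a symplectic space of dimension four.
This is impossible.
\end{proof}

\section{The null foliation of a contracted divisor}

We now prove Theorem D. The implication $(2)\Rightarrow(1)$ follows from Theorem
\ref{main} by taking the product with $\bA^{2n-4}$. For the converse, assume
throughout this section that $p\ge5$.

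We need some facts about a regular projective surface $G$ over a field $\kappa$
of characteristic $p$, with $H^0(G,\cO_G)=\kappa$. Intersection numbers are
taken over $\kappa$.

\begin{enumerate}
\item[(a)] If $K_G$ is not pseudo-effective, then there is a birational morphism
$G\to G_0$ to a regular projective surface of one of two kinds. Either
$-K_{G_0}$ is ample, or there is a morphism $G_0\to B$ to a regular curve all of
whose fibers are integral plane conics. See \cite{Ta} and \cite[\S2]{BT}.
\item[(b)] If $-K_G$ is ample, then $G$ is geometrically normal, because $p\ge5$.
See \cite{PW} and \cite[Theorem 3.7]{BT}.
\item[(c)] Suppose that $-K_G$ is ample, and put $d=K_G^2$. By (b), the results
of \cite{HW} on normal Gorenstein del Pezzo surfaces apply over $\bar\kappa$, and
they descend to $\kappa$. Thus $H^1(G,\cO_G)=0$. If $d\ge3$, then $|-K_G|$ embeds
$G$ in $\bP^d$. If $d=2$ or $d=1$, the anticanonical ring is, respectively,
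$$\kappa[x_0,x_1,x_2,w]/(w^2-q)\qquad\text{or}\qquad
\kappa[x_0,x_1,z,w]/(w^2-z^3-az-b).$$
The degrees of the variables are $1,1,1,2$ and $1,1,2,3$, and $q,a,b$ are forms
in the $x$'s of degrees $4,4,6$.
\end{enumerate}

\begin{lem}\label{delpezzo}
Assume that $-K_G$ is ample, and let $\delta:\Omega_{G/\kappa}\to\cO(K_G)$ be a
nonzero homomorphism. Then $K_G^2=1$ and $\delta$ is not surjective.
\end{lem}
\begin{proof}
Let $g_{ij}$ be transition functions for $\cO(-K_G)$. The cocycle
$\delta(dg_{ij}/g_{ij})$ is a coboundary, since $H^1(G,\cO(K_G))=0$ by (c) and
duality. Hence there is an operator $\nabla:\cO(-K_G)\to\cO_G$ with
$$\nabla(g\sigma)=\delta(dg)\,\sigma+g\nabla\sigma.$$
By the Leibniz rule it gives a $\kappa$-derivation of degree $-1$ of the
anticanonical ring. This derivation induces $\delta$ on fractions of degree zero,
so it is nonzero. In degree one it is a linear form
$H^0(G,\cO(-K_G))\to\kappa$.

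Suppose that $d\ge3$. Choose $d$ independent sections in the kernel of this form.
They define the projection of $G\subset\bP^d$ from a $\kappa$-point $o$, and
$\delta$ kills the differentials of their ratios. If the projection is
generically finite, its image is a nondegenerate surface in $\bP^{d-1}$, which
has degree at least $d-2$. The degree of the projection is then at most
$d/(d-2)\le3<p$. So the projection is separable and $\delta=0$, a contradiction.
If it is not generically finite, then $G_{\bar\kappa}$ is a cone with vertex $o$,
and is singular there. This too is impossible, because a regular $\kappa$-point
is smooth.

Suppose that $d=2$. We may assume that $\nabla x_0=\nabla x_1=0$. Put
$c=\nabla x_2\in\kappa$. Then
$$2w\nabla w=c\,\partial q/\partial x_2.$$
This relation has degree three, so it holds in the polynomial ring. Hence
$\nabla w=0$. As $\nabla\ne0$, we get $c\neq0$ and $\partial q/\partial x_2=0$.
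Since $p>4$, the quartic $q$ does not involve $x_2$. Then $(0:0:1:0)$ is a
singular $\kappa$-point of $G$, which is again impossible.

Thus $d=1$. We may assume that $\nabla x_0=0$, and we put $c=\nabla x_1$. The
relation
$$2w\nabla w=(3z^2+a)\nabla z+z\nabla a+\nabla b$$
has degree five, so it holds in the polynomial ring. Here $\nabla z$ is a linear
form in $x_0,x_1$. Comparing the terms in $w$, and then the coefficients of
$z^2$, $z$ and $1$, we find $\nabla w=\nabla z=\nabla a=\nabla b=0$. Hence
$c\ne0$ and $\partial a/\partial x_1=\partial b/\partial x_1=0$. Since $p$
divides neither $4$ nor $6$, both $a$ and $b$ are divisible by $x_0$. So the
ideal $(x_0,z,w)$ defines a $\kappa$-point of $G$. This ideal is stable under
$\nabla$, and therefore $\delta$ vanishes at that point.
\end{proof}

\begin{thm}
Let $X$ be a symplectic variety of dimension $2n$ in characteristic $p\ge5$. Let
$E\subset X$ be a prime divisor, and $E\to S$ a surjective projective morphism to
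a variety, whose generic fiber $F$ is a surface. Then $\cO_X(-E)|_F$ is not
ample.
\end{thm}
\begin{proof}
Assume that it is ample. By adjunction, $F$ is an integral Gorenstein surface and
$-K_F$ is ample. Let $G$ be the minimal resolution of the normalization of $F$,
let $\kappa=H^0(G,\cO_G)$, and let $L$ be the pullback of $-K_F$ to $G$. Then $L$
is nef and big, and
\begin{equation}\label{KLD}
K_G+L+D\sim0
\end{equation}
for a divisor $D$ whose image on the normalization is the conductor. The
resolution being minimal, $D$ is effective by the negativity lemma. In particular
$K_G\cdot L<0$, and (a) provides a contraction $h:G\to G_0$. Put $L_0=h_*L$ and
$D_0=h_*D$. Then $L_0$ is nef and big, and $-K_{G_0}\sim L_0+D_0$.

Choose a smooth variety $T$ over $k$ with function field $\kappa$; its dimension
is $2n-3$. After shrinking $T$, the surfaces $G$ and $G_0$ are the generic fibers
of varieties $\widetilde E$ and $E_0$ which are smooth over $k$ and projective
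over $T$. We may also assume that there are birational morphisms
$\widetilde E\to E$ and $\widetilde E\to E_0$.

Let $\eta$ be the pullback of $\omega$ to $\widetilde E$. Since $E$ is a divisor
in $X$, the generic rank of $\eta$ is $2n-2$. The form $\eta$ descends to a
regular form on $E_0$, because $\widetilde E\to E_0$ is an isomorphism outside a
subset of codimension two in $E_0$. We treat the two cases of (a).

\medskip
\emph{Case 1: $-K_{G_0}$ is ample.} The Pfaffians of order $2n-2$ of $\eta$ form
a section of $T_{E_0}\otimes\cO(K_{E_0})$. This section is nonzero exactly where
$\eta$ has rank $2n-2$, and there it spans the null foliation. Regard it as a map
$\Omega_{E_0}\to\cO(K_{E_0})$ and restrict it to $G_0$. The forms pulled back
from $T$ go to zero, since $H^0(G_0,\cO(K_{G_0}))=0$. We obtain a nonzero map
$$\delta:\Omega_{G_0/\kappa}\to\cO(K_{G_0}).$$
By Lemma \ref{delpezzo}, $K_{G_0}^2=1$ and $\delta$ is not surjective.

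From $1=-K_{G_0}\cdot L_0-K_{G_0}\cdot D_0$ and $-K_{G_0}\cdot L_0\ge1$ we get
$D_0=0$. Write $K_G=h^*K_{G_0}+R$, where $R$ is effective and its support is the
exceptional locus of $h$. Then $R+D$ is $h$-exceptional, and \eqref{KLD} gives
$$1\le L^2=1+(R+D)^2.$$
The intersection form on exceptional divisors is negative definite, so $R=D=0$.
Thus $G=G_0$ and $L$ is ample. Hence $G$ is the normalization of $F$, and the
conductor is zero. As $F$ is Cohen--Macaulay, $F=G$.

It follows that $E$ is smooth along $F$. But $\omega$ has rank $2n-2$ on every
hyperplane of a tangent space of $X$. So $\delta$ is surjective, a contradiction.

\medskip
\emph{Case 2: there is a conic bundle $\psi:G_0\to B$.} Spread it out to a
morphism $E_0\to\cB$, with $\cB$ smooth over $k$ of dimension $2n-2$. Since $p$
is odd, the generic fiber of $\psi$ is smooth, and every fiber has a smooth
point. A smooth conic has no one-forms, so $\eta$ is the pullback of a rational
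two-form $\eta_\cB$ on $\cB$. The form $\eta_\cB$ is generically nondegenerate.
It is regular at each point of $B$, because $\psi$ is smooth at some point above
it. Its Pfaffian is therefore a nonzero section of $\cO(K_B)$, and
\begin{equation}\label{genus}
\deg K_B\ge0.
\end{equation}

Put $\cV=\psi_*\cO(-K_{G_0/B})$. The surface $G_0\subset\bP(\cV)$ is defined by a
section of $\operatorname{Sym}^2\cV\otimes(\det\cV)^{-1}$. Thus
$K_{G_0/B}^2=\deg\cV$, and the discriminant is a nonzero section of
$(\det\cV)^{-1}$. Together with \eqref{genus}, this gives
$$K_{G_0}^2=\deg\cV-4\deg K_B\le0.$$
If $D_0$ were contained in fibers, it would be nef, and we would have
$K_{G_0}^2\ge L_0^2>0$. So $D$ has a component $\Gamma$ which dominates $B$.

On the generic fiber of $G\to B$, the divisor $-K_G$ has degree two and $L$ has
positive degree. By \eqref{KLD}, $\Gamma$ has multiplicity one in $D$ and degree
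one over $B$. Hence $\Gamma\cong B$, and by adjunction
$$0\le\deg K_\Gamma=-L\cdot\Gamma-(D-\Gamma)\cdot\Gamma\le-L\cdot\Gamma.$$
So $L\cdot\Gamma=0$, and $\Gamma$ is contracted to a point of $F$.

Let $\overline\Gamma$ be the closure of $\Gamma$ in $\widetilde E$. Its image in
$X$ has dimension $2n-3$, so $\eta|_{\overline\Gamma}$ has rank less than $2n-2$.
On the other hand, $\overline\Gamma\to\cB$ is birational and identifies
$\eta|_{\overline\Gamma}$ with $\eta_\cB$, whose generic rank is $2n-2$. This
contradiction finishes the proof.
\end{proof}

Applied to $E\to\pi(E)$, the theorem gives the implication $(1)\Rightarrow(2)$ of
Theorem D. For a divisorial contraction of relative Picard number one, $-E$ is
automatically relatively ample. We record this case.

\begin{cor}
Let $p\ge5$. A symplectic resolution of a fourfold of relative Picard number one
never contracts a divisor onto a curve.
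\end{cor}

\section{A further example and a conjecture}

In this section $p$ is arbitrary. We prove Proposition E by pulling back the
Atiyah flop along the Frobenius map of its deformation parameter.

\begin{prop}
Let $Y\subset\bA^5$, with coordinates $a,b,c,\tau,\sigma$, be defined by
$ab=c(c-\tau^p)$. The blow-up $X\to Y$ of the ideal $(a,c)$ is a symplectic
resolution. Its exceptional locus is $\bP^1\times\bA^1$, contracted onto the
$\sigma$-axis.
\end{prop}
\begin{proof}
The hypersurface $Y$ is singular only along the $\sigma$-axis, so it is normal.
The blow-up is the union of two copies of $\bA^4$, with coordinates
$(a,w,\tau,\sigma)$ and $(b,w',\tau,\sigma)$, where $w=c/a$. They are glued by
$$w'=1/w,\qquad b=aw^2-\tau^pw.$$
The only fibers of positive dimension are the projective lines over the points of
the $\sigma$-axis. Since $d(\tau^p)=0$, we have $da\wedge dw=dw'\wedge db$. Hence
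$da\wedge dw+d\tau\wedge d\sigma$ is a symplectic form on $X$.
\end{proof}

Here the exceptional surface is Lagrangian, so its null foliation has rank two,
while the fibers are curves. Over $\mathbb C$ the two foliations agree at a
general point \cite{Wi,Na,HY}, and a small contraction of a symplectic fourfold
contracts planes to points \cite{WW}.

This last example is still semismall. A resolution of a fourfold fails to be
semismall only when it contracts a divisor to a curve or to a point. Theorem D
suggests the following, which we have not proved.

\begin{conj}
Every symplectic resolution of a fourfold in characteristic $p\ge5$ is semismall.
\end{conj}

\end{document}
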